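# ALL ANOMALIES FROM IMMERSIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The integrality theorem for immersions gives a usual and an exotic anomaly for chiral spinors on a submanifold. We find their exact divisibility and prove that, suitably normalized, they generate every integrality relation for immersions in spin or spin$^c$ manifolds, in every dimension and codimension. We show that all global anomalies have order two, and count them. We also prove that the exotic anomaly has no Ramond–Ramond coupling, and determine when the other standard inflow terms cancel it.

## 1 Introduction

Let $X$ be a closed oriented manifold of dimension $n=2m$, immersed with codimension $k\ge1$ in a spin$^c$ manifold. Let $\nu$ be the normal bundle, $\tau=TX\oplus\nu$, and $l=\lfloor k/2\rfloor$. Write $2d=c_1(\mathcal L)$ for the determinant line $\mathcal L$ of the spin$^c$ structure. For $W\in K(X)$, the anomaly of chiral spinors on brane intersections is [2], [3]:

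$$\int_X ch(W)\,e^{d}\,e(\nu)\,\hat A(\nu)^{-1}\hat A(TX)\in\mathbb Z. \tag{1}$$

Ospina [1] derived (1) from the integrality theorem of Bär [4], which goes back to Mayer [5]. He also obtained an exotic anomaly,

$$2^{l}\int_X ch(W)\,e^{d}\,M(\nu)\,\hat A(TX)\in\mathbb Z,\qquad M(\nu)=\prod_{j=1}^l\cosh\frac{y_j}{2}, \tag{2}$$

where $p(\nu)=\prod(1+y_j^2)$, and asked which anomalous coupling corresponds to it.

Anomalies are now classified by bordism [6]. For immersions in spin manifolds the relevant theory is spin$^k$ bordism [7]. It was computed for $k=1,2$ by Anderson, Brown and Peterson [8], and for $k=3$ by Buchanan and McKean [9] and by Mills [10]. For $k\ge4$ we know only of calculations in low dimensions, such as [11]. The related untwisted splitting of $ku\wedge BSO(2l+1)$ is in [12].

Here we compute this theory for all $n$ and $k$, together with its version containing $d$ and $W$. This gives the optimal form of (1) and (2) and proves that the resulting list of relations is complete. We follow [8]–[10] in using Margolis homology, and summands of the type that appears are familiar from [13]. The main new step is a retraction, in connective real K-theory, of $MSO(k)$ onto a spectrum with $k$ cells.

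## 2 The complete integrality theorem for immersions

Put $E=\Sigma^{-k}MSO(k)$. We treat two cases.

- **Real case.** $\Omega_n=\pi_n(MSpin\wedge E)$ is the bordism group of pairs $(X,\nu)$ with a spin structure on $\tau$. Here $d=0$.
- **Complex case.** $\Omega_n=\pi_n(MSpin^c\wedge BU_+\wedge E)$. Now $\tau$ is spin$^c$ and $X$ carries a class $W$ of virtual rank zero.

Every such pair comes from an immersion, namely the zero section of $\nu$.

Let $\Delta^\pm$ be the irreducible spinor modules of $Spin(k)$. They coincide for odd $k$, and have dimension $2^h$ with $h=\lfloor (k-1)/2\rfloor$. Define

$$I^\pm(\xi)=\int_X ch(\xi)\,e^d\,ch\,\Delta^\pm(\nu)\,\hat A(TX).$$

For even $k$, (1) and (2) are $I^+-I^-$ and $I^++I^-$. For odd $k$, (2) is $I^+$.

Let $\pi^i$ be the KO-Pontryagin classes, so that $ch\,\pi^i(\nu)$ is the $i$-th elementary symmetric function of the $2\cosh y_j-2$. A *monomial* $\xi$ is a product of classes $\pi^i(\tau)$ and $\pi^i(\nu)$, each of degree $4i$, where $i\le l$ for $\nu$. In the complex case we also allow $\gamma^i(W)$, of degree $2i$, and $\mathcal L-1$, of degree 2. The total degree is $|\xi|$. A monomial is *admissible* if it omits $\pi^1(\tau)$ in the real case, or omits $\mathcal L-1$ in the complex case.

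In the real case let $\mathbb K$ be $KO$, $KSp$ or $KU$ according as $k\equiv0,\pm1$, or $k\equiv3,4,5$, or $k\equiv\pm2 \pmod 8$. In the complex case let $\mathbb K=KU$. The numbers $I^\pm(\xi)$ refine to K-theoretic indices $\alpha^\pm(\xi):\Omega_n\to\pi_n\mathbb K$.

Put $\epsilon=1$ in the real case if $4\mid n$ and $n+k\equiv3,4,5\pmod 8$, and $\epsilon=0$ otherwise. Thus $\epsilon=1$ exactly when $\pi_n\mathbb K\to\pi_nKU$ has image $2\mathbb Z$. For even $n\geq|\xi|$ set

$$r=n-|\xi|,\qquad a=\max(\epsilon,\;h-r/2),\qquad \mathcal I^\pm_\xi=2^{-a}I^\pm(\xi).$$

**Theorem 1.** *In both cases, and for every $k\geq 1$, the following hold.*

(a) *Each $\mathcal I^\pm_\xi$ is an integer.*

(b) *The $\mathcal I^\pm_\xi$ generate $\mathrm{Hom}(\Omega_n,\mathbb Z)$.*

(c) *A basis of $\mathrm{Hom}(\Omega_n,\mathbb Z_{(2)})$ is obtained as follows. Let $\varpi=4$ in the real case and $\varpi=2$ in the complex case. For each admissible $\xi$ consider the two conditions*

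$$r\in\{0,\varpi,2\varpi,\dots\},\qquad\qquad k\text{ is even and } r-k\in\{0,\varpi,2\varpi,\dots\}.$$

*Take $\mathcal I_\xi^+$ if exactly one holds, and both $\mathcal I^\pm_\xi$ if both hold.*

(d) *For every $n$, the torsion of $\Omega_n$ is killed by 2. A bordism class is determined by the $\alpha^\pm(\xi)$ and the mod 2 characteristic numbers of $TX$, $\nu$ and $W$.*

The theorem rests on a splitting. Let $C=C_k\to E$ be the Thom spectrum of the bundle on $\Sigma\mathbb{RP}^{k-1}$ clutched by the reflection map $\mathbb{RP}^{k-1}\to SO(k)$. Its cells have dimensions $0,2,3,\dots,k$. Put $B_v=ko\langle4v\rangle$ for even $v$ and $B_v=ko\langle4v-2\rangle$ for odd $v$. The letter $H$ denotes any wedge of suspensions of $H\mathbb F_2$, and $N_{\rm red}$ denotes $N$ with all such summands removed.

**Theorem 2.** *At the prime 2, with $\xi$ running over the admissible monomials of the respective case,*

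$$MSpin\wedge E\simeq\bigvee_\xi(B_{|\xi|/4}\wedge C)_{\rm red}\vee H,\qquad MSpin^c\wedge BU_+\wedge E\simeq\bigvee_\xi(\Sigma^{|\xi|}ku\wedge C)_{\rm red}\vee H.$$

We first prove the divisibility directly. We then retract $ko\wedge E$ onto $ko\wedge C$, deduce the splitting, and compute the index on each summand. Steps 2–6 are 2-local.

### Results used

**(A) Modules [14], [15].** A bounded-below $ko$-module $N$ of finite type has a cohomology $[N,\Sigma^*H\mathbb F_2]_{ko}$. This is a module over $\mathcal A(1)=\langle Sq^1,Sq^2\rangle$, equals $H^*Z$ for $N=ko\wedge Z$, and satisfies the Künneth formula. Its Ext is the $E_2$-term of an Adams spectral sequence for $\pi_*N$. Free $\mathcal A(1)$-modules are injective, so free summands split off and $N=N_{\rm red}\vee H$.

Call a map a *stable equivalence* if it is an isomorphism on the Margolis homologies for $Q_0=Sq^1$ and $Q_1=[Sq^1,Sq^2]$. Such a map induces an equivalence of the reduced parts. The same holds for $ku$-modules and $\mathcal E(1)=\langle Q_0,Q_1\rangle$.

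**(B) Pontryagin classes [8], [16, Ch. XI].** Let $J$ be the five-dimensional module $\Sigma^{-2}\mathcal A(1)/\mathcal A(1)Sq^3$, with basis $j_{-2},\dots,j_2$. The cohomology of $B_v$ is $\Sigma^{4v}\mathbb F_2$ for even $v$ and $\Sigma^{4v}J$ for odd $v$.

A product $\pi^{i_1}\cdots\pi^{i_s}$ of degree $4v$ on $BSO$ lifts to $B_v$. The lift can be chosen so that the class of degree $4v$ pulls back to $w_{2i_1}^2\cdots w_{2i_s}^2$ modulo the image of $Q_0Q_1$. These classes give 2-local splittings $MSpin\simeq\bigvee B_v\vee H$, using the products without $\pi^1$, and $MSpin^c\simeq\bigvee\Sigma^{4v}ku\vee H$, using all products. Tangent and normal classes serve equally well, since both give bases of Margolis homology.

**(C) Invertible modules [17].** A finite $\mathcal A(1)$-module whose two Margolis homologies are one-dimensional is, up to free summands, $\Sigma^s\bar A^{\otimes b}\otimes J^{\otimes\kappa}$. Here $\bar A$ is the augmentation ideal, and $J\otimes J=\mathbb F_2\oplus\text{free}$.

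The Ext chart of $J^{\otimes\kappa}$, for $\kappa=0,1$, is that of $ko$ or $\Sigma^{-4}ko\langle2\rangle$. It has a tower in each stem $4j\ge0$, starting in filtration $2j+e$, where $e\in\{0,1\}$ and $e\equiv j+\kappa \pmod 2$. The other classes are $\eta$ and $\eta^2$ times the bottom of each tower with $e=0$, and, for $\kappa=1$, one class in stem $-2$ and filtration 0. Bott periodicity acts injectively on the chart.

**(D) K-theory of $E$ [18].** The equivariant Thom isomorphism identifies $\mathbb K^{k+*}_{SO(k)}(\mathbb R^k)$ with the summand of $\mathbb K^*_{Spin(k)}(pt)$ on which $-1$ acts as $-1$. The same holds with $KO$ in place of $\mathbb K$. The completion theorem then has two consequences.

First, $KO^1(E)=0$, because $KO^1$, $KU^1$ and $KSp^1$ of a point vanish. Second, on any finite skeleton, a class in $\mathbb K^0(E)$ is the class $[V]$ of a virtual spinorial representation of type $\mathbb K$.

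Such a $V$ is a combination of $\Delta^\pm$ over $\mathbb Z[\pi^1,\dots,\pi^l]$. Indeed, $\Delta^\pm$ generate the representation ring over this subring, which contains $\Delta^+\Delta^-$ and $(\Delta^+)^2+(\Delta^-)^2$. Pairing $\xi[\Delta^\pm]$ with the Atiyah–Bott–Shapiro orientation gives $\alpha^\pm(\xi)$.

### Step 1. Divisibility

Let $\xi\in K(X)$ vanish on the $(2q-1)$-skeleton, and suppose $r=n-2q\le k$. Write $X=X_0\cup X_1$, where $X_0$ is the union of the handles of index less than $2q$. Then $\xi$ lifts to $K(X_1,\partial X_1)$.

The manifold $X_1$ has the homotopy type of a complex of dimension at most $r$. Hence $\nu=\nu'\oplus\mathbb R^{k-r}$ over $X_1$. The Dirac symbol twisted by $\xi$ and the full spinor module $\Delta(\nu')$, of dimension $2^{r/2}$, has compact support in the interior of $X_1$. Its index is an integer.

If $r\le2h$, then $\Delta^\pm(\nu)=2^{h-r/2}\Delta(\nu')$ on $X_1$, so $2^{h-r/2}$ divides $I^\pm(\xi)$. The complexification of a monomial vanishes on the $(|\xi|-1)$-skeleton, and $2^\epsilon$ divides $I^\pm(\xi)$ because of the refinement $\alpha^\pm$. This proves Theorem 1(a).

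### Step 2. The cohomology of $E$

Let $U$ be the Thom class and $x_j=Uw_j$, with $x_1=0$ and $x_j=0$ for $j>k$. Wu's formula gives

$$Q_0x_j=(j+1)x_{j+1},\qquad Sq^2x_j=\tbinom{j-1}{2}x_{j+2},\qquad Q_1x_j=(j+1)x_{j+3}. \tag{3}$$

So the $x_j$ span a submodule $R\subset H^*E$. On $\Sigma\mathbb{RP}^{k-1}$ the class $w_j$ is the generator for $2\le j\le k$, so $R\to H^*C$ is an isomorphism. Since $Q_0Q_1R=0$, the module $R$ has no free summand over $\mathcal A(1)$ or $\mathcal E(1)$.

**Lemma 3.** *Multiplication $\mathbb F_2[w_2^2,w_4^2,\dots,w_{2l}^2]\otimes R\to H^*E$ is an isomorphism on both Margolis homologies.*

*Proof.* Give each $x_j$ weight one. Then $H^*E$ is the weight-one part of $\mathbb F_2[x_0^{\pm1},x_2,\dots,x_k]$, and $Q_0,Q_1$ act as the derivations given by (3).

Each derivation pairs every odd-indexed variable with one even-indexed variable. A pair $x\mapsto x'$ contributes $\mathbb F_2[x^2]$ to homology, with $x^2$ inverted if $x=x_0$. The unpaired variables are $x_0$ for $Q_0$ and $x_{2h}$ for $Q_1$, together with $x_k$ when $k$ is even. They form a basis for the homology of $R$.

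In a homology monomial of weight one, exactly one unpaired variable has odd exponent. The homology is therefore free on the unpaired variables over the polynomial ring on the $(x_{2i}/x_0)^2=w_{2i}^2$. ∎

**Lemma 4.** *The free summands of $J\otimes R$ have one generator in each degree $i-4$ with $2\le i\le k$ and $i\equiv1,2\pmod4$, and no others.*

*Proof.* Free summands are counted by the rank of the top class $Sq^2Q_0Q_1=Q_0Q_1Sq^2$. Over $\mathcal E(1)$ we have $J=\mathbb F_2j_0\oplus\mathcal E(1)j_{-2}$. The image of $Q_0Q_1$ therefore consists of the elements

$$j_2\otimes x+j_1\otimes Q_0x+j_{-1}\otimes Q_1x,\qquad x\in R.$$

Applying $Sq^2$ gives the element of this form whose $j_2$-coefficient is $Sq^2x$. Now use (3). ∎

### Step 3. The retraction

**Lemma 5.** *There is a map $\phi:E\to ko\wedge C$ that restricts to the unit on $C$ and carries $H^*C$ isomorphically onto $R$.*

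*Proof.* Let $\lambda$ be the tautological line on $\mathbb{RP}^k$ and $t=w_1(\lambda)$. Let $P$ be the Thom spectrum of $-k\lambda$, whose cohomology has basis $t^{-k},\dots,t^{0}$.

On $BSO(k)\times\mathbb{RP}^k$, the virtual bundle $\nu+\nu\otimes\lambda-k\lambda-k$ has rank zero and total class $w(\nu)\sum_jw_j(1+t)^{-j}$. It is therefore spin. The zero section of $\nu\otimes\lambda$, followed by the $ko$ Thom class, gives

$$\psi:E\wedge P\to ko,\qquad \psi^*(1)=\sum_j x_j\otimes t^{-j}.$$

By Atiyah duality, the $(-1)$-skeleton of $P$ is $\Sigma^{-1}D(\mathbb{RP}^{k-1}_+)$. Dualizing $\mathbb{RP}^{k-1}_+\to S^0$ gives a map $S^{-1}\to P$ detected by $t^{-1}$. Let $P'$ be its cofibre.

The restriction of $\psi$ to $E\wedge S^{-1}$ lies in $ko^1(E)$. This group equals $KO^1(E)$, since $E$ is connective and the cofibre of $ko\to KO$ has homotopy only in degrees $\le-4$. By (D) it vanishes, so $\psi$ factors through $E\wedge P'$.

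The adjoint $E\to ko\wedge DP'$ carries $H^*DP'$ isomorphically onto $R$. Its restriction to $C$ therefore induces an equivalence $ko\wedge C\to ko\wedge DP'$. Compose with the inverse of this equivalence. ∎

### Step 4. Proof of Theorem 2

For each monomial of degree $4v$ in the $\pi^i(\nu)$, combine the Thom diagonal, (B) and $\phi$:

$$E\to BSO(k)_+\wedge E\to B_v\wedge ko\wedge C\to B_v\wedge C.$$

By (B) and Lemma 3, these maps together give a stable equivalence $ko\wedge E\to\bigvee B_v\wedge C$. Now smash over $ko$ with the splitting of $MSpin$.

The reduced part of $B_v\wedge_{ko}B_{v'}$ is $B_{v+v'}$, compatibly with the maps to $KO$. This is immediate if $v$ or $v'$ is even. Otherwise the relation $J\otimes J=\mathbb F_2\oplus\text{free}$ shows that the reduced part is $\Sigma^{4(v+v')}ko$. Its map to $KO$ becomes an equivalence on inverting the Bott element, so it is the connective cover. The real case follows from (A).

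For the complex case, extend scalars to $ku$. Since $J=\mathbb F_2\oplus\text{free}$ over $\mathcal E(1)$, the spectrum $ku\wedge_{ko}B_v$ is $\Sigma^{4v}ku$, plus $\Sigma^{4v-2}H\mathbb F_2$ if $v$ is odd. Use the splitting of $MSpin^c$, and the splitting of $ku\wedge BU_+$ into suspensions of $ku$ by the monomials in the $\gamma^i(W)$. ∎

### Step 5. The index on each summand

Let $G_*$ be the homotopy of the summand indexed by $\xi$. The classes $[\Delta^\pm]|_C$ define maps $\delta^\pm:G_n\to\pi_n\mathbb K$. Let $i^\pm$ be their complexifications. These maps vanish on $H\mathbb F_2$ summands, which the Bott element kills.

**Lemma 6.** *The pair $(\delta^+,\delta^-)$ is injective. The functionals $2^{-a}i^\pm$, selected as in Theorem 1(c), form a basis of $\mathrm{Hom}(G_n,\mathbb Z_{(2)})$.*

*The group $G_n$ is torsion-free unless $\pi_n\mathbb K=\mathbb Z/2$. In that case let $u\in\{1,2\}$ satisfy $u\equiv n\pmod 4$. Then $G_n$ has one $\mathbb Z/2$ if $r\ge2h-u$, and another if $4\mid k$ and $r\ge k-u$.*

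*Proof.* We begin with the real case and put $v=|\xi|/4$.

**Odd $k$.** The Margolis homologies of $R$ lie in degrees $0$ and $2h$, and those of $\bar A$ in degrees 1 and 3. By (C), $R$ is stably $\Sigma^{-h}\bar A^{\otimes h}\otimes J^{\otimes\kappa}$. Counting dimensions gives $k\equiv7^h5^\kappa\pmod8$. Thus $\kappa=0$ if $\mathbb K=KO$, and $\kappa=1$ if $\mathbb K=KSp$.

The Adams chart of the reduced summand is therefore that of $\Sigma^{4v}J^{\otimes(\kappa+v)}$, with filtrations below $h$ deleted and the others lowered by $h$. The only possible differentials run from a single class into a tower, and multiplication by 2 excludes them. So every $G_n$ is cyclic, and the torsion lies in the stated degrees.

Let $r=4j\ge0$. A generator $g$ of $G_n$ has filtration $s=\max(0,2j+\epsilon-h)$. A generator $g_0$ of $\pi_nB_v$ has filtration $s_0=2j+\epsilon_0$, where $\epsilon_0\in\{0,1\}$ and $\epsilon_0\equiv n/4 \pmod 2$.

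The kernel of $R\to\mathbb F_2$ is $Q_0$-acyclic. Hence the bottom cell $B_v\to B_v\wedge C$ induces an isomorphism in high filtration in each stem. Up to a unit and torsion, $g_0$ maps to $2^{s_0-s}g$.

The image of $g_0$ has index $2^{h+\epsilon_0}$, because $\dim\Delta^+=2^h$. Up to a unit,

$$i^+(g)=2^{h+\epsilon_0-s_0+s}=2^{\max(\epsilon,\,h-2j)}=2^a. \tag{4}$$

A high power of the Bott element carries any nonzero torsion class to $\eta g$ or $\eta^2g$, with $i^+(g)$ odd. These classes have nonzero image in $\pi_*\mathbb K$, so $\delta^+$ is injective.

For even $k$ put $C'=C_{k-1}$. The number $h$ is the same for $k$ and $k-1$, and $C=C'\cup e^k$. Both $[\Delta^\pm]$ restrict to the spinor class of $C'$. Their difference comes from $C/C'=S^k$, where its Chern character is the Euler number. This number is odd, since $w_k\ne0$.

**$k\equiv0\pmod4$.** The odd case gives $\pi_{k-1}(ko\wedge C')=0$. So $B_v\wedge C\simeq(B_v\wedge C')\vee\Sigma^kB_v$. The map $\delta^+-\delta^-$ vanishes on the first summand. On the second it is a unit times the covering map $\Sigma^kB_v\to\Sigma^kKO\simeq\mathbb K$. Together with the odd case, this proves all the assertions.

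**$k\equiv2\pmod4$.** By the odd case, $\pi_{2h}(ko\wedge C')$ has a generator $g$ of odd index, and $\pi_{2h+1}(ko\wedge C')=\{0,\eta g\}$. The top cell is attached by $\eta g$, because $Sq^2x_{k-2}=x_k$.

Put $N'=(B_v\wedge C')_{\rm red}$. Since $\eta$ acts trivially on $H$, the spectrum $B_v\wedge C$ is the wedge of $(B_v\wedge C')/N'$, which is of the form $H$, and the cofibre $N$ of $\eta g:\Sigma^{2h+1}B_v\to N'$.

The odd case shows that $g:\Sigma^{2h}B_v\to N'$ is injective on homotopy. Its cofibre $F$ has homotopy $\mathbb Z_{(2)}$ for $r=0,4,\dots,2h-4$, and zero otherwise. Wood's equivalence $ko\wedge C\eta\simeq ku$ gives a cofibre sequence

$$\Sigma^{2h}B_v\wedge_{ko}ku\to N\to F.$$

The first term has homotopy $\mathbb Z_{(2)}$ for each even $r\ge2h$, and also $\mathbb Z/2$ at $r=k-4$ if $v$ is odd. The outer terms thus occupy disjoint sets of even degrees, which determines $\pi_*N$. By Lemma 4, the $\mathbb Z/2$ belongs to an $H\mathbb F_2$ summand. So $G_*$ is torsion-free.

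For $r\le2h-4$ the index is given by (4). For $r\ge2h$, note that $KU^0(C\eta)$ has as basis the Wood class and its conjugate. The class on $\Sigma^{2h}C\eta$ induced by $[\Delta^+]$ is odd on the bottom cell, so its two coefficients $b,b'$ have odd sum. It acts on homotopy by $b\pm b'$, which is a unit. The generator therefore has odd index, as required.

**The complex case.** For odd $k$, $R$ is stably $\Sigma^{-h}\bar A^{\otimes h}$ over $\mathcal E(1)$. The chart of $ku$ has one tower in each stem $2j\geq 0$, starting in filtration $j$. Lowering it by $h$, the argument for (4) gives a generator of index $2^{\max(0,h-j)}$ at $r=2j$. For even $k$, the group $\pi_{k-1}(ku\wedge C')$ vanishes, and the argument used for $4\mid k$ applies. ∎

### Step 6. Theorem 1 at the prime 2

Let $[\Delta^\pm]'\in\mathbb K^0(E)$ be the composite of $\phi$ with the $ko$-linear extension of $[\Delta^\pm]|_C$. Primes will denote indices formed with these classes. The primed index of $\xi$ is $\delta^\pm$ applied to the $\xi$-component of the splitting. By Lemma 6, the selected primed functionals form a basis of $\mathrm{Hom}(\Omega_n,\mathbb Z_{(2)})$.

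By (D), on a large skeleton,

$$[\Delta^\pm]'=[\Delta^\pm]+f_\pm[\Delta^+]+f'_\pm[\Delta^-], \tag{5}$$

where $f_\pm,f'_\pm\in\mathbb Z_{(2)}[\pi^1(\nu),\dots,\pi^l(\nu)]$, and we take $f'_\pm=0$ for odd $k$.

These polynomials have no constant term. To see this, restrict to $C$, where $[\Delta^\pm]'=[\Delta^\pm]$. The rational Pontryagin classes vanish there, because the bundle extends stably over $\Sigma\mathbb{RP}^\infty$. For even $k$ the two classes $ch[\Delta^\pm]|_C$ are independent, because the Euler number is odd.

Order the selected functionals by $|\xi|$. By (5) and descending induction, each unprimed functional equals its primed version plus a rational combination of selected primed functionals of higher degree. The transition matrix is unitriangular. Its entries lie in $\mathbb Z_{(2)}$ by part (a), so it is invertible over $\mathbb Z_{(2)}$. This proves (c), and (b) at 2.

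Suppose that all $\alpha^\pm(\xi)$ vanish on a bordism class. By (5) the primed indices vanish too, so Lemma 6 places the class in $\pi_*H$. This group injects into mod 2 homology, and so is detected by mod 2 characteristic numbers. Both $\pi_*H$ and the torsion of $\pi_*\mathbb K$ are killed by 2. This proves (d) at 2.

### Step 7. Odd primes

At an odd prime $p$, both $MSpin$ and $MSpin^c$ are wedges of even suspensions of $BP$. The spectra $E$ and $BU_+$ have free homology in even degrees. The bordism spectrum $\mathcal M$ is therefore also such a wedge, and $\Omega_n$ has no $p$-torsion.

The Hattori–Stong theorem [19] says that $\pi_*MU\to K_*MU$ is split injective, so the same holds for $\mathcal M_{(p)}$. Every homomorphism $\Omega_n\to\mathbb Z_{(p)}$ is thus evaluation of a K-theory class on a skeleton of $\mathcal M$.

Multiply $\xi[\Delta^+]$ and $\xi[\Delta^+-\Delta^-]$ by the orientation class. The leading terms of the Chern characters are, up to units, the Thom class times the monomials in the Pontryagin and Chern classes, with or without a factor $e(\nu)$. These span $H^*(\mathcal M;\mathbb Z_{(p)})$, so the classes generate the K-theory of each skeleton. This proves (b) at $p$ and completes Theorem 1. ∎

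## 3 Anomalies from immersions

The structure groups used in [1],

$$G_{TX}=Spin(n),\qquad G_\nu=Spin^c(k),$$

are included in the complex case. For them, (2) improves as follows.

**Corollary 7.** *If $W\in K(X)$ vanishes on the $(2q-1)$-skeleton, where $0\le q\le m$, then*

$$2^{\min(l,\,m-q)}\int_Xch(W)\,e^d\,M(\nu)\,\hat A(TX)\in\mathbb Z.$$

*The exponent is optimal for all $m$, $k$ and $q$.*

*Proof.* If $m-q\le l$, apply Step 1 to the full spinor module, which equals $2^{l-m+q}\Delta(\nu')$ on $X_1$. Otherwise the statement is (2).

For optimality put $s=\min(l,m-q)$ and $X=(S^2)^m$, and let $L_i$ be the Hopf line of the $i$-th factor. Take $\nu=L_1\oplus\dots\oplus L_s\oplus\mathbb R^{k-2s}$, $2d=\sum_{i\le s}c_1(L_i)$ and $W=\prod_{i>s}(L_i-1)$. The integral is $2^{-s}$. ∎

For a general submanifold of a spin manifold, the structure group is

$$G=(Spin(n)\times Spin(k))/\mathbb Z_2 .$$

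In the classification of [6], the local anomalies of an $(n-2)$-dimensional theory form $\mathrm{Hom}(\Omega_n,\mathbb Z)$, and its global anomalies form $\mathrm{Ext}(\Omega_{n-1},\mathbb Z)$. By Theorem 1(b), every local anomaly is built from the usual and exotic forms through the $\mathcal I^\pm_\xi$. By Theorem 1(d), every nonzero global anomaly has order two.

To count the global anomalies in the real case, write

$$\prod_{i\ge2}\frac1{1-t^{4i}}\prod_{i=1}^l\frac1{1-t^{4i}}=m_0(t)+m_1(t),$$

where $m_0$ contains the degrees divisible by 8 and $m_1$ the others. Define

$$\begin{aligned}\sum_n z_nt^n={}&\frac{\prod_{s\ge0}(1-t^{2^s+1})(1-t^{2^{s+1}-1})}{\prod_{i\ge2}(1-t^i)\prod_{i=2}^k(1-t^i)}\;+\;m_1\!\!\sum_{\substack{2\le i\le k\\ i\equiv1,2\ (4)}}\!\!t^{i-4}\\&-\frac{\big(1+\sum_{i=2}^kt^i\big)\big(m_0+(t^{-2}+t^{-1}+1+t+t^2)\,m_1\big)}{(1+t)(1+t^2)(1+t^3)} .\end{aligned}$$

Let $A(x)$ be the number of admissible monomials of degree at most $x$.

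**Corollary 8.** *In the real case the torsion of $\Omega_n$ is $(\mathbb Z/2)^{b_n}$. If $\pi_n\mathbb K\ne\mathbb Z/2$, then $b_n=z_n$. Otherwise, with $u$ as in Lemma 6,*

$$b_n=z_n+A(n-2h+u)+\begin{cases}A(n-k+u)&\text{if }4\mid k,\\0&\text{otherwise.}\end{cases}$$

*Proof.* The first term of the series is the Poincaré series of $H^*(MSpin\wedge E)$, divided by that of the Steenrod algebra. The last term subtracts the contributions of the $B_v\wedge C$. The middle term restores their free summands, by Lemma 4. Thus $z_n$ counts the summands of $H$ in Theorem 2, and Lemma 6 gives the rest. ∎

For $k=3$ the series begins $t^9+t^{10}$, in agreement with [10]. For $k=5$, the codimension of the M5-brane, the groups $\Omega_0,\dots,\Omega_8$ are

$$\mathbb Z,\ 0,\ 0,\ 0,\ \mathbb Z^2,\ (\mathbb Z/2)^2,\ (\mathbb Z/2)^2,\ 0,\ \mathbb Z^5 .$$

A six-dimensional theory with this structure group therefore has no global anomaly. A 2-local basis for its local anomalies is

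$$\tfrac12I^+(1),\qquad\tfrac12I^+(\pi^1(\nu)),\qquad \int p_1(\nu)^2,\qquad \int p_2(\nu),\qquad\int p_2(\tau).$$

## 4 Conclusions

We can now answer the question of [1]. A Ramond–Ramond coupling of the kind in [2], [3] produces an inflow divisible by $e(\nu)$, which vanishes when $\nu$ is trivial. The exotic anomaly does not vanish for trivial $\nu$: take $q=m$ in the example of Corollary 7. So no such coupling exists.

Two further kinds of inflow are standard. A bulk term linear in the gauge potential contributes a polynomial in the $p_i(\tau)$. For odd $k$, the Chern–Simons mechanism of [20] contributes multiples of $p_l(\nu)$.

For $k\ge2$, let $\chi=e(\nu)$ if $k$ is even and $\chi=p_l(\nu)$ if $k$ is odd. Define an *inflow polynomial* to be a rational polynomial in the $p_i(\tau)$ plus a multiple of $\chi$. We also allow self-dual tensor fields on the brane, which contribute a multiple of the Hirzebruch class $L(TX)$.

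**Proposition 9.** *Let $k\ge2$, $s\ge1$ and $b\in\mathbb Q$. The degree $4s$ part of $M(\nu)\hat A(TX)+b\,L(TX)$ is an inflow polynomial exactly in these cases:*

1. *$k\le3$;*
2. *$s=1$ and $b=1/2$;*
3. *$s=2$, $k\in\{4,5\}$ and $b=-1/16$.*

*Proof.* The class equals

$$\hat A(\tau)\prod_j\frac{\sinh y_j}{y_j}+b\,L(\tau)\prod_j\frac{\tanh y_j}{y_j}.$$

Modulo $\chi$, the normal classes form the polynomial ring on $p_1(\nu),\dots,p_{l-1}(\nu)$. We need the degree $4s$ part to be independent of these variables. For $l=1$ this is automatic.

For $l\ge2$, the coefficient of $p_1(\nu)$ is $\frac16\hat A_{s-1}(\tau)-\frac b3L_{s-1}(\tau)$, which must vanish. If $s=1$, this gives $b=1/2$, and there is no other condition. If $s\ge3$, the polynomials $\hat A_{s-1}$ and $L_{s-1}$ are linearly independent, as evaluation on $K3^{s-1}$ and $\mathbb{HP}^2\times K3^{s-3}$ shows. So there is no solution.

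If $s=2$, we obtain $b=-1/16$. The remaining normal terms are

$$\Big(\frac{p_1^2}{120}+\frac{p_2}{90}\Big)-\frac1{16}\Big(\frac{2p_1^2}{15}-\frac{7p_2}{45}\Big)=\frac{p_2(\nu)}{48}.$$

This vanishes modulo $\chi$ exactly when $l=2$. ∎

Twice the last class is Witten's five-brane anomaly $p_2(\nu)/24$ [21]. Thus, for $k\ge4$ and worldvolume dimension $4s-2>2$, these mechanisms cancel the untwisted exotic anomaly only for five-branes in ten or eleven dimensions.

Theorem 1 lists the relations that hold whenever $TX\oplus\nu$ is spin or spin$^c$. If $X$ itself is required to be spin, Corollary 7 remains optimal, but further relations may appear. What is the complete list in that case?
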